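\documentclass[leqno, 12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb,indentfirst}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathbb{M}}

\begin{document}

\title{Simplicity of Lie algebras arising from Leavitt path algebras: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Abrams and Mesyan determined which simple Leavitt path algebras $L_K(E)$ have a simple commutator Lie algebra $[L_K(E),L_K(E)]$. We prove their theorem directly from the defining relations, for every field $K$ and every graph $E$. The proof does not use Herstein's theorem on Lie ideals, the description of the center of $L_K(E)$, or the Cohn path algebra.
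\end{abstract}

Whether a Leavitt path algebra $L=L_K(E)$ is simple depends only on the graph $E$, but whether the Lie algebra $[L,L]$ is simple also depends on the characteristic of $K$. Abrams and Funk-Neubauer \cite{AF} found this for graphs with one vertex. Abrams and Mesyan \cite[Corollary 21 and Theorem 23]{AM} then settled the question for all row-finite graphs for which $L$ is simple and $L\not\cong K$. If $E$ has infinitely many vertices, then $[L,L]$ is simple. Otherwise $[L,L]$ is simple exactly when $(1,\dots,1)$ lies outside the span of certain vectors read off from the edges of $E$. Nam \cite{Nam} removed the assumption of row-finiteness, and Alahmedi and Alsulami \cite{AA} treated row-finite graphs for which $L$ is not simple.

The proof in \cite{AM} has three main ingredients. The first is Herstein's theorem \cite[Theorem 1.13]{Herstein} on the Lie ideals of $[R,R]$ for a simple ring $R$. The second is the computation of the center of $L$ by Aranda Pino and Crow \cite{AC}. The third is a criterion for a linear combination of vertices to lie in $[L,L]$, obtained by defining a trace on a basis of the Cohn path algebra and verifying the trace identity case by case. Nam computes the center by groupoid methods instead, and again applies Herstein's theorem; Alahmedi and Alsulami quote both Herstein's theorem and the theorem of Abrams and Mesyan. The third ingredient also belongs to the general study of commutators, traces and Hochschild homology of Leavitt path algebras in \cite{ArC, Mesyan, MV, Vas}.

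The proof given here uses none of these results, and it makes two simplifications. First, apart from $K$ and $\M_2(K)$, a simple Leavitt path algebra has three nonzero orthogonal idempotents. With these in hand, one triple commutator does the work of Herstein's theorem in every characteristic (Proposition~\ref{ideals}), and there is no need to know the center (Corollary~\ref{criterion}). Second, the grading of $L$ by the free group on the edges reduces the criterion for vertices to a question about linear relations among the idempotents $pp^*$. An induction on path lengths answers that question (Lemma~\ref{relations} and Theorem~\ref{vertices}), so no basis or trace has to be constructed. The two parts are combined in Theorem~\ref{main}, which is the theorem of Abrams and Mesyan in the generality obtained by Nam. The contribution is the proof rather than the statements, and references below serve only to give credit.


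\section{Lie rings of simple rings with idempotents}

Rings are associative and need not be unital, and $K$ is a field. For additive subgroups $X,Y$ of a ring $R$, we write $XY$ and $[X,Y]$ for the additive subgroups generated by the elements $xy$ and $[x,y]=xy-yx$, respectively. A \emph{Lie ideal} of $[R,R]$ is an additive subgroup $U\subseteq [R,R]$ with $[[R,R],U]\subseteq U$. We call $[R,R]$ \emph{simple} if it is nonabelian and has no Lie ideals other than $0$ and itself. For a $K$-algebra one may instead admit only those Lie ideals that are subspaces. Our proofs apply under either convention.

We start with a standard observation.

\begin{lemma}\label{generators}
If $X$ generates the ring $($or $K$-algebra$)$ $R$, then $[R,R]=\sum_{x\in X}[x,R]$.
\end{lemma}

\begin{proof}
Since $[ab,c]=[a,bc]+[b,ca]$, the elements $a$ with $[a,R]\subseteq\sum_{x\in X}[x,R]$ form a subring (or subalgebra). It contains $X$.
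\end{proof}

Call a family $\{\pi_i\mid i\in I\}$ of nonzero orthogonal idempotents of $R$ \emph{complete} if $R=\sum_{i,j}R_{ij}$, where $R_{ij}=\pi_iR\pi_j$. Suppose that $R$ is simple and has such a family. For $a\neq 0$ the ideal $RaR$ contains $a$, and so equals $R$. Consequently
\begin{equation}\label{full}
R_{hi}\,a\,R_{jl}=R_{hl}\qquad\text{whenever }\pi_ia\pi_j\neq 0 .
\end{equation}
Taking $a=\pi_i$ and $j=i$ gives $R_{hi}R_{il}=R_{hl}$. In particular every $R_{hi}$ is nonzero, because $\pi_h\in R_{hi}R_{ih}$.

The next result is a special case of Herstein's theorem. Its proof is modeled on the classical calculation with matrix units in $\mathfrak{sl}_n$. The fact used in its last step, that the off-diagonal Peirce components generate $[R,R]$, can be found in \cite[Lemma 1]{AAJZ} and \cite[Section 2]{BKZ}.

\begin{proposition}\label{ideals}
Let $R$ be a simple ring with a complete family of at least three idempotents. Then $[R,R]$ is nonabelian, and each of its proper Lie ideals lies in the center of $R$.
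\end{proposition}

\begin{proof}
For $i\neq j$ we have $R_{ij}=[\pi_i,R_{ij}]\subseteq[R,R]$. These off-diagonal components generate the ring $R$, since $R_{ii}=R_{ij}R_{ji}$. For distinct $i,j,k$ we have
\begin{equation}\label{bracket}
[R_{ij},R_{jk}]=R_{ij}R_{jk}=R_{ik}\neq 0,
\end{equation}
so $[R,R]$ is nonabelian. Let $U$ be a Lie ideal of $[R,R]$.

Suppose that $U\subseteq\sum_iR_{ii}$. Then $[U,R_{ij}]\subseteq U\cap R_{ij}=0$ for all $i\neq j$, so $U$ commutes with a generating set of $R$ and is central.

Otherwise $\pi_iu\pi_j\neq 0$ for some $u\in U$ and $i\neq j$, and we show that $U=[R,R]$. Choose a third index $k$, and let $x\in R_{jk}$, $y\in R_{ki}$, $z\in R_{ji}$. The products $yz$, $zy$, $xz$, $zx$ all vanish. Hence $[y,[z,u]]=-yuz-zuy$, and
$$[x,[y,[z,u]]]=-xyuz .$$
Therefore $U$ contains $R_{jk}R_{ki}\,u\,R_{ji}=R_{ji}\,u\,R_{ji}$, which equals $R_{ji}$ by (\ref{full}).

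By (\ref{bracket}), if $U$ contains an off-diagonal component, then it contains any off-diagonal component obtained from it by changing one index. Given $a\neq b$, choose $l\notin\{j,a\}$ and pass through $R_{ji},R_{jl},R_{al},R_{ab}$ to see that $R_{ab}\subseteq U$. Now $[R_{ab},R_{cd}]\subseteq U$ for all $c,d$: if $c\neq d$ this holds because $U$ is a Lie ideal, and if $c=d$ it holds because $[R_{ab},R_{cc}]\subseteq R_{ab}$. By Lemma~\ref{generators}, $[R,R]=\sum_{a\neq b}[R_{ab},R]\subseteq U$.
\end{proof}

To deal with central Lie ideals it is enough to know that nonzero central elements are invertible. The same observation is applied to matrix rings in the proof of \cite[Proposition 6]{AM}.

\begin{corollary}\label{criterion}
Let $R$ be as in Proposition~\ref{ideals}, or let $R=\M_2(K)$. Then $[R,R]$ fails to be simple if and only if $R$ is unital and $1\in[R,R]$.
\end{corollary}

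\begin{proof}
If $1\in[R,R]$, then the central elements of $R$ lying in $[R,R]$ form a nonzero abelian Lie ideal, so $[R,R]$ is not simple.

Conversely, let $R$ be as in Proposition~\ref{ideals}, and suppose that $[R,R]$ is not simple. Then $[R,R]$ contains a nonzero central element $z$ of $R$, and $zR=RzR=R$. Choose $w$ with $zw=z$. Then $w(zb)=zb=(zb)w$ for all $b\in R$, so $w$ is an identity element of $R$, and $z$ is invertible. Since $z^{-1}[a,b]=[z^{-1}a,b]$ for all $a,b\in R$, we obtain $1=z^{-1}z\in[R,R]$.

Finally, if $R=\M_2(K)$, then $[R,R]=\mathfrak{sl}_2(K)$. This contains $1$ when $\mathrm{char}(K)=2$, and is simple otherwise. Indeed, writing $\epsilon_{ij}$ for the matrix units, any nonzero element of $\mathfrak{sl}_2(K)$ becomes a nonzero multiple of $\epsilon_{12}$ after at most two brackets with $\epsilon_{12}$ when $\mathrm{char}(K)\neq 2$. A nonzero Lie ideal therefore contains $K(\epsilon_{11}-\epsilon_{22})$, and hence also $K\epsilon_{12}$ and $K\epsilon_{21}$.
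\end{proof}


\section{Vertices and commutators in Leavitt path algebras}

In this section we decide which linear combinations of vertices are sums of commutators. The algebra is not assumed to be simple.

Let $E=(E^0,E^1,r,s)$ be a directed graph of any size. A vertex $v$ is \emph{regular} if it emits a finite, nonzero number of edges. A \emph{path} is either a vertex or a sequence $p=e_1\cdots e_n$ of edges with $r(e_i)=s(e_{i+1})$. Its length is denoted by $|p|$, and its source and range by $s(p)$ and $r(p)$. We write $p\leq q$ if $q=pt$ for some path $t$; in particular $s(q)\leq q$.

\begin{definition}
The \emph{Leavitt path algebra} $L=L_K(E)$ is the $K$-algebra with generators $v$, $e$, $e^*$ (for $v\in E^0$ and $e\in E^1$) and relations
$$vw=\delta_{v,w}v,\qquad s(e)e=e=er(e),\qquad r(e)e^*=e^*=e^*s(e),\qquad e^*f=\delta_{e,f}r(e)$$
for all vertices $v,w$ and edges $e,f$, together with

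(CK2) \ $v=\sum_{s(e)=v}ee^*$ for each regular vertex $v$. \hfill $\Box$
\end{definition}

Put $v^*=v$ and $(e_1\cdots e_n)^*=e_n^*\cdots e_1^*$. The relations show that $p^*q$ equals $t$ if $q=pt$, equals $t^*$ if $p=qt$, and is zero if neither $p\leq q$ nor $q\leq p$. Hence $L$ is spanned by the \emph{monomials} $pq^*$ with $r(p)=r(q)$. We need two further standard facts.

First, every vertex is nonzero in $L$ (see \cite[Lemma 1.5]{Goodearl}). To see this, take vector spaces $X_v$, all of the same infinite dimension, at least $|E^1|$. For each $v$ that emits an edge, identify $X_v$ with $\bigoplus_{s(e)=v}X_{r(e)}$. On $\bigoplus_vX_v$, let $v$ act as the projection onto $X_v$, let $e$ act as the inclusion of $X_{r(e)}$ as the $e$-th summand of $X_{s(e)}$, and let $e^*$ act as the corresponding projection, each map being zero on the other spaces $X_w$. These operators satisfy the relations. It follows that the vertices form a complete family of idempotents, and that $L$ is unital exactly when $E^0$ is finite, with $1=\sum_vv$. Also, each idempotent $pp^*$ is nonzero, since $p^*(pp^*)p=r(p)$.

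Second, $L$ is graded by the free group on $E^1$ (see \cite{GR} and \cite[Proposition 3]{KO}), because the relations are homogeneous when $\deg v=1$, $\deg e=e$ and $\deg e^*=e^{-1}$. The monomial $pq^*$ has degree $pq^{-1}$, where a path is read as a word in its edges.

\begin{definition}\label{Bdef}
For each regular vertex $v$ let
$$b_v=\sum_{s(e)=v}r(e)-v\in L,$$
and let $B$ be the $K$-span of these elements. Writing $E^0=\{v_i\mid i\in I\}$, let $B_i\in K^{(I)}$ be the coordinate vector of $b_{v_i}$ with respect to the vertices if $v_i$ is regular, and let $B_i=0$ otherwise. These are the vectors of \cite[Definition 12]{AM}. \hfill $\Box$
\end{definition}

\begin{lemma}\label{relations}
If $\, \sum_pk_p\,pp^*=0$, where $p$ runs over the paths of $E$ and only finitely many of the scalars $k_p$ are nonzero, then $\, \sum_pk_p\,r(p)\in B$.
\end{lemma}

\begin{proof}
We induct on the total length of the paths with nonzero coefficient. If this is $0$, then these paths are vertices and the two sums coincide.

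Otherwise, write a longest such path as $qe$ with $e$ an edge, and put $v=r(q)$ and $k=k_{qe}\neq 0$. Let $f$ be any edge with source $v$. For $|p|\leq|qf|$, the product $(qf)^*pp^*(qf)$ equals $r(f)$ if $p\leq qf$, and is zero otherwise. Multiplying the relation by $(qf)^*$ on the left and by $qf$ on the right therefore gives
$$k_{qf}+\sum_{p\leq q}k_p=0 .$$
Thus $k_{qf}$ does not depend on $f$, and so always equals $k$. As only finitely many coefficients are nonzero, $v$ is regular. By (CK2) we may replace the terms $\sum_{s(f)=v}k\,(qf)(qf)^*$ of the relation by $k\,qq^*$. This lowers the total length, and changes $\sum_pk_p\,r(p)$ by $-kb_v\in B$.
\end{proof}

We can now recover \cite[Theorem 14]{AM}. A calculation close to the one below appears in \cite[Lemma 7]{AA}, where a Gr\"obner--Shirshov basis is used to separate the elements $pp^*$ from the other monomials.

\begin{theorem}\label{vertices}
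Let $K$ be a field, $E$ a graph, and $L=L_K(E)$. A linear combination $a$ of vertices lies in $[L,L]$ if and only if $a\in B$.
\end{theorem}

\begin{proof}
We have $b_v=\sum_{s(e)=v}[e^*,e]$, so $B\subseteq[L,L]$.

Conversely, let $a\in[L,L]$. By Lemma~\ref{generators}, $a$ is a linear combination of commutators $[g,pq^*]$ of a generator with a monomial. The two terms of such a commutator have conjugate degrees, so either both have degree $1$ or neither does. Since $a$ has degree $1$, we may discard all the commutators except those with $(\deg g)\,pq^{-1}=1$. In these, either $g$ is a vertex and $p=q$, or $g=e$ and $q=ep$, or $g=e^*$ and $p=eq$. In each case
$$[g,pq^*]=qq^*-pp^* .$$
We thus have a relation $a-\sum_jc_j(q_jq_j^*-p_jp_j^*)=0$ with $c_j\in K$ and $r(p_j)=r(q_j)$. Apply Lemma~\ref{relations} to it, writing each vertex $v$ in $a$ as $vv^*$. The terms $r(q_j)$ and $r(p_j)$ cancel, leaving $a\in B$.
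\end{proof}


\section{Lie algebras of simple Leavitt path algebras}

It remains to supply the idempotents that Corollary~\ref{criterion} requires.

\begin{lemma}\label{three}
If $L=L_K(E)$ is simple, then either $L$ has a complete family of at least three idempotents, or $L\cong K$, or $L\cong\M_2(K)$.
\end{lemma}

\begin{proof}
If $E$ has at least three vertices, use the vertices. So let $E$ have $m\leq 2$ vertices. Then $L$ is unital, and any three nonzero orthogonal idempotents $\pi_1,\pi_2,\pi_3$ yield the complete family $\pi_1,\pi_2,1-\pi_1-\pi_2$.

Suppose that some vertex emits two distinct edges $e$ and $f$. If there is a second vertex $w$, take $ee^*$, $ff^*$ and $w$. If not, then $e$ and $f$ are loops, and we take the idempotents $pp^*$ for $p=e,\ fe,\ ff$.

Suppose instead that each vertex emits at most one edge. Index the matrix units of $\M_m(K)$ by the vertices. The assignment
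$$v\mapsto\epsilon_{v,v},\qquad e\mapsto\epsilon_{s(e),r(e)},\qquad e^*\mapsto\epsilon_{r(e),s(e)}$$
respects the relations, and so defines a nonzero homomorphism $L\to\M_m(K)$. It is injective because $L$ is simple. Each subspace $vLw$ is nonzero, as noted after (\ref{full}), and hence maps onto $K\epsilon_{v,w}$. Thus $L\cong\M_m(K)$.
\end{proof}

The theorem of Abrams and Mesyan now follows.

\begin{theorem}\label{main}
Let $K$ be a field, and let $E$ be a graph such that $L=L_K(E)$ is simple.

$(1)$ If $E^0$ is infinite, then the Lie $K$-algebra $[L,L]$ is simple.

$(2)$ If $E^0=\{v_1,\dots,v_m\}$ and $L\not\cong K$, then the Lie $K$-algebra $[L,L]$ is simple if and only if $\, (1,\dots,1)\notin\mathrm{span}_K\{B_1,\dots,B_m\}$.
\end{theorem}

\begin{proof}
In both cases Lemma~\ref{three} shows that Corollary~\ref{criterion} applies to $L$. In case (1), $L$ is not unital, so $[L,L]$ is simple. In case (2), $[L,L]$ is simple if and only if $1=v_1+\dots+v_m\notin[L,L]$. By Theorem~\ref{vertices} this is equivalent to $v_1+\dots+v_m\notin B$, which in coordinates is the stated condition.
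\end{proof}

The version for matrix rings, \cite[Corollary 24]{AM}, is obtained in the same way.

\begin{corollary}\label{matrices}
Let $L$ be as in Theorem~\ref{main}$(2)$, and let $S=\M_d(L)$ with $d\geq 1$. Then $[S,S]$ is simple if and only if $\, \mathrm{char}(K)\nmid d$ and $\, (1,\dots,1)\notin\mathrm{span}_K\{B_1,\dots,B_m\}$.
\end{corollary}

\begin{proof}
We may assume that $d\geq 2$. By Lemma~\ref{three}, $L$ has a complete family of at least two idempotents, so the simple ring $S$ has one of at least four, and Corollary~\ref{criterion} applies. If $1_S\in[S,S]$, then summing diagonal entries gives $d\cdot 1_L\in[L,L]$. The converse holds because $1_S=d\epsilon_{11}+\sum_i[\epsilon_{i1},\epsilon_{1i}]$ and $[L,L]\epsilon_{11}\subseteq[S,S]$. Now apply Theorem~\ref{vertices} to $d\cdot 1_L$.
\end{proof}

For example, the graph with one vertex and $n\geq 2$ loops gives the simple Leavitt algebra $L_K(n)$, and has $B_1=n-1$. In this case Corollary~\ref{matrices} is \cite[Theorem 3.4]{AF}: the Lie algebra of $\M_d(L_K(n))$ is simple precisely when $\mathrm{char}(K)$ divides $n-1$ but not $d$.


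\end{document}
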